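# A Folk Theorem for Repeated Games with Private Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a folk theorem for repeated games in which players observe each other's actions and learn an unknown state from conditionally independent private signals. With two players, the ex-post equilibria used in earlier work cannot deliver this result. For each state that satisfies the usual dimension condition, choose any strictly individually rational outcome. Patient players with a public randomization device have a sequential equilibrium in which, almost surely, they play the outcome chosen for the true state from some period on. Payoffs are within $O\big((1-\delta)\log\frac1{1-\delta}\big)$ of their targets. The steady arrival of signals matters: the folk theorem can fail when the players are only assumed to learn the state commonly.

## 1 Introduction

We consider a finite game that is repeated forever and whose payoffs depend on a fixed state of nature. Actions are public. In every period each player receives a private signal, and the signals are independent given the state. Every player therefore learns the state, but none sees the evidence of the others. Can patient players sustain everything that they could sustain if the state were announced?

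Basu, Chatterjee, Hoshino and Tamuz (2018) show that efficiency is attainable in a two-by-two investment game. There, not investing is safe, so the players can wait for evidence without any need for enforcement. For general games, Sugaya and Yamamoto (2020) prove a folk theorem in ex-post equilibria, in which play is optimal whatever the state. With two players they need suitably correlated signals, and their theorem fails when signals are conditionally independent. To our knowledge, the benchmark case of two players with independent evidence has remained open.

The difficulty is that a deviation is also a message. A player who departs from the behavior expected in one state looks like a player whose signals point to another. If this convinces his opponent, she no longer wants to punish him. With three players a lone dissenter can be outvoted, but with two he cannot.

We show that the folk theorem holds nonetheless, for any number of players. The limit set of equilibrium payoffs is the product, over states, of the feasible and individually rational sets (Theorem 2). The equilibria are also stable. In each full-dimensional state, mistakes and punishments almost surely stop, and the target outcome is played forever after (Theorem 1). The target may be exactly efficient.

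The construction runs one punishment scheme for each state. The scheme for $\theta$ is enforced only when, conditional on $\theta$, the players are very likely to be confident of $\theta$. We do not specify what they do at other histories. Instead we pay them fictitious bonuses for following the schemes, find a fixed point, and prove that every bonus is zero. The reason is that a deviation which pays for one confident player pays for nearly all of them. It is then too common to be convincing, and so it is punished.

Section 2 presents the model and Section 3 the construction and the theorems. Section 4 explains why ex-post equilibria fall short and why the speed of learning matters. Section 5 concludes. Proofs not given in the text are in the Appendix.

### Related literature

Three strands of work are relevant.

The first concerns *coordination with private learning*. Cripps, Ely, Mailath and Samuelson (2008) introduce common learning. From Basu et al. (2018) we borrow two ideas: cool-off phases in which evidence accumulates, and finding an equilibrium of a modified game before showing that the modification is immaterial. Their stability result holds at every discount factor, while ours covers general games and requires patience.

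The second concerns *folk theorems with an unknown state*. Wiseman (2005) and Fudenberg and Yamamoto (2010) study public learning, and Wiseman (2012) studies private learning with communication. Yamamoto (2014) obtains belief-free payoffs under private monitoring. Luo and Wolitzky (2026) treat purely informational externalities. The closest paper is Sugaya and Yamamoto (2020). They cover generic correlation, which we do not, and with three or more players Theorem 2 overlaps with their work. The new conclusions are the two-player folk theorem and almost sure convergence to the target. Our player-specific punishments, and the compensation of punishers who randomize, follow Fudenberg and Maskin (1986) and Abreu, Dutta and Smith (1994).

The third concerns *reputation with equal discounting*. Cripps and Thomas (2003) obtain a folk theorem under slight one-sided uncertainty by letting a player randomize over imitating a rare type. A similar force operates inside our fixed point. Our negative result adapts the argument of Cripps, Dekel and Pesendorfer (2005).

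## 2 Model

There are $n\ge2$ players with finite action sets $A_i$. Let $A=\prod_iA_i$ and $K=\sum_i|A_i|$. A state $\theta$ is drawn once from a finite set $\Theta$, according to a common prior with full support. Stage payoffs $u_i(a,\theta)$ are normalized to lie in $[0,1]$. Players observe actions and the signals below, and get no other information about their payoffs.

**Signals.** At the start of period $t=1,2,\dots$ all players observe a public signal $s_t$, and player $i$ observes a private signal $x_{it}$. Signal sets are finite, and the public signal may be trivial. Given the state and the past, the signals have probability
$$f_0(s_t\mid\theta,a_{t-1})\prod_i f_i(x_{it}\mid\theta,a_{t-1},s_t),$$
where $a_0$ is a fixed profile. Let $F_i(\cdot\mid\theta,a)$ be the law of $(s_t,x_{it})$. We assume that $F_i(\cdot\mid\theta,a)\ne F_i(\cdot\mid\theta',a)$ for all $i$, $a$ and $\theta\neq\theta'$. Hence there is $\rho\in(0,1)$ with
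$$\sum_{s,x_i}\sqrt{F_i(s,x_i\mid\theta,a)\,F_i(s,x_i\mid\theta',a)}\le\rho \tag{1}$$
in all these cases. Full support is not required.

**Histories and Strategies.** After the signals and before acting, the players observe the outcome $\omega_t$ of a finite public lottery. A *public history* is $g=(s_1,\omega_1,a_1,\dots,a_{t-1},s_t)$, and a *node* is $h=(g,\omega_t)$. A *device* specifies the lottery at each public history. The usual i.i.d. uniform public randomization can generate any device. A node is *possible* if every lottery outcome in it has positive probability.

A strategy $\sigma_i$ maps each node, together with $i$'s private signals, to a mixed action. We discard histories whose signals cannot occur in any state.

**Payoffs and Equilibria.** The discount factor is $\delta$, and $\varepsilon=1-\delta$. Player $i$'s payoff is $\varepsilon\sum_t\delta^{t-1}u_i(a_t,\theta)$.

An *assessment* is a pointwise limit of completely mixed strategy profiles and their Bayesian beliefs, as in Kreps and Wilson (1982). Lottery probabilities cancel from Bayes' rule, so assessments are defined at all nodes without reference to the device. A *sequential equilibrium* consists of a device and an assessment that is sequentially rational at every possible node, for all private signals. Let $E(\delta)\subset\mathbb R^{n|\Theta|}$ be the set of equilibrium expected payoffs, conditional on each state.

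Let $V(\theta)$ be the convex hull of $\{u(a,\theta):a\in A\}$. Let $m_i(\theta)$ be $i$'s minmax payoff in state $\theta$ against independent mixed actions, and put
$$V^*(\theta)=\{v\in V(\theta):v_i\ge m_i(\theta)\text{ for all }i\}.$$
A state is *regular* if $V^*(\theta)$ has nonempty interior.

## 3 Equilibrium Analysis

For each regular $\theta$, fix a *target* $\gamma^\theta\in\Delta(A)$ with $u_i(\gamma^\theta,\theta)>m_i(\theta)$ for all $i$. Throughout, $C$ and the constants in $O(\cdot)$ depend only on the game, the signals and the targets, and $\varepsilon$ is small in terms of the same data. We put
$$M=\lceil\varepsilon^{-1/2}\rceil,\qquad \ell=\min\{k:\rho^k\le\varepsilon^8\}=O(\log(1/\varepsilon)).$$

### An Informal Example

Suppose that two players are meant to cooperate in state $\theta$ and to defect in state $\theta'$. After a long run of cooperation, player 1 defects. If in state $\theta$ only a player with very misleading signals ever defects, this is very strong evidence for $\theta'$. It may outweigh everything that player 2 has seen, and she then abandons the punishment. So a profile in which confident players never deviate can invite deviation.

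Suppose, though, that defecting were strictly profitable for a player who is nearly sure of $\theta$. Given $\theta$, his signals say nothing about those of his opponent. All such players thus face nearly the same problem, and would defect in large numbers. Defection would then be weak evidence, player 2's own signals would soon correct it, and the punishment would go ahead. Our equilibria lie between these two cases, and we will only need an upper bound on the probability of defection.

### 3.1 Doubt

Fix a completely mixed profile, a state $\theta$ and a node $h$. Let $\lambda^\theta_h$ be the law of the private signals given $\theta$ and $h$, and let $p_i$ denote player $i$'s belief about the state. The *doubt* about $\theta$ at $h$ is
$$q^\theta(h)=\sum_i\mathbb E_{\lambda_h^\theta}\Bigg[\sum_{\theta'\ne\theta}\sqrt{\frac{p_i(\theta')}{p_i(\theta)}}\Bigg].$$
It depends on $h=(g,\omega)$ only through $g$, so we also write $q^\theta(g)$. Doubt is computed conditional on $\theta$, and it can be small for several states at once.

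From now on we include $\lambda$ and $q$ in an assessment, as pointwise limits, with $q\in[0,\infty]$. Every assessment extends in this way along a subsequence. The set of assessments is compact in the product topology.

Let $\mathbb P^\theta_h$ be the law of play from $h$ in state $\theta$, with private signals drawn from $\lambda^\theta_h$. Let $\bar\sigma^\theta_i(\cdot\mid h)$ be the resulting law of $i$'s action at $h$. If the public signals in $h$ cannot occur in $\theta$, we set $q^\theta(h)=\infty$ and let $\bar\sigma_i^\theta$ be uniform.

**Lemma 1 (Doubt).** *In every assessment, at every node $h$ that can occur in $\theta$:*

*(a) $\lambda^\theta_h$ is a product measure. Whenever $p_i(\theta)>0$, player $i$'s belief about the others' signals given $\theta$ is the corresponding marginal of $\lambda_h^\theta$. The $j$-th factor is updated by Bayes' rule from $j$'s strategy alone, whenever $j$'s action has positive probability under $\bar\sigma_j^\theta$.*

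*(b) $\mathbb E^\theta_h\big[\min\{1,(1-p_i(\theta))/p_i(\theta)\}\big]\le q^\theta(h)$.*

*(c) The next public history $g'$ satisfies $\mathbb E^\theta_h[q^\theta(g')]\le\rho\,q^\theta(h)$. The expected doubt in period 1, given $\theta$, is at most $C$.*

### 3.2 Cool-off Schemes

Fix a regular state $\theta$ and drop it from the notation. Let $v$ be the payoff vector of its target.

**Claim 1.** *There are $\eta>0$ and vectors $y^0,\dots,y^n$ such that each cube $Y^k=y^k+[-\eta,\eta]^n$ lies in $V$, and for every player $i$,*
$$m_i+\eta\le y^i_i\le v_i,\qquad y^k_i\ge y^i_i+\eta\quad(k\ne i).$$

By triangulating $V$, choose a continuous map $\gamma:V\to\Delta(A)$ with $u(\gamma(y))=y$. Let $\phi:[0,\infty]\to[0,1]$ be continuous, equal to 1 on $[0,1]$ and to 0 on $[2,\infty]$. Put
$$w(y)=\frac{y+\delta v}{1+\delta}.$$
This is the value of receiving $y$ each period until a switch to $v$, which occurs with probability $\varepsilon$ after each period.

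Given an assessment, we now assign a phase to each period. In some phases player $j$ has a *prescription* $\alpha_j\in\Delta(A_j)$, and the lottery may declare a node *active*.

**Definition 1.** The *cool-off scheme* for $\theta$ is dormant for $\ell$ periods and then starts in the target phase.

1. A *cooperation phase* has a *flow* $y$. It is either the *target phase*, with $y=v$, or a *probation phase*. In each period the lottery makes three independent draws: a profile $\zeta$, from $\gamma^\theta$ in the target phase and from $\gamma(y)$ in probation; a *release*, with probability $\varepsilon$; and activity, with probability $\phi(q/\varepsilon^3)$. Player $j$'s prescription is $\zeta_j$.
   - If the node is inactive, a cool-off of kind 0 follows.
   - If it is active and $a\ne\zeta$, a cool-off of kind $i$ follows, where $i$ is the lowest index with $a_i\ne\zeta_i$.
   - Otherwise cooperation continues, switching to the target phase after a release.

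   The first two cases are called *breaks*.

2. A *cool-off of kind $k$* lasts $M$ periods. If $k=0$, there are no prescriptions and no active nodes. If $k\ge1$, each $j\ne k$ is prescribed his part of a fixed minmax profile against $k$, and each node is active with probability $\phi(q/\varepsilon^7)$.

3. Let $h_\tau$ and $a_\tau$, for $0\le\tau<M$, be the nodes and actions of a cool-off of kind $k$. It is followed by probation with flow $y$, where $y_k=y^k_k$ if $k\ge 1$, and for each $j\ne k$ the coordinate $y_j$ solves
$$\varepsilon\sum_{\tau<M}\delta^\tau\big[u_j(a_\tau)-\pi_j(h_\tau,a_{j\tau})\big]+\delta^Mw_j(y)=w_j(y^k). \tag{2}$$
The *price* $\pi_j$ is zero if $k=0$. Otherwise, with $\bar\sigma_j=\bar\sigma_j(\cdot\mid h)$,
$$\pi_j(h,a_j)=\alpha_j(a_j)-\bar\sigma_j(a_j)-\sum_{a'_j}\bar\sigma_j(a'_j)\big[\alpha_j(a_j')-\bar\sigma_j(a_j')\big].$$

Equation (2) refunds whatever happens to $j$ during the cool-off, and rewards him slightly for actions that are played too rarely. Prices have mean zero under $\bar\sigma_j$, and $|\pi_j|\le2$. Hence (2) gives $|y_j-y^k_j|\le6(\delta^{-M}-1)\le\eta$, so $y\in Y^k$ and the scheme is well defined. By Claim 1, $y^0$ and every flow $y$ that occurs satisfy
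$$w_i(y)\ge w_i(y^i)\ge m_i+\eta\qquad\text{for all }i. \tag{3}$$

We run the schemes of all regular states side by side, with independent draws. The phases depend only on the public history, and the lottery probabilities are continuous in the assessment. We call this the *induced device*. At a possible node that is active for $\theta$ we have $q^\theta\le2\varepsilon^3$, and in a cool-off we have $q^\theta\le2\varepsilon^7$.

### 3.3 Equilibria as Fixed Points

Let $\psi:[0,\infty)\to[0,2]$ be continuous, equal to 2 on $[0,1-\varepsilon]$ and to 0 on $[1-\varepsilon/2,\infty)$.

**Definition 2.** Given an assessment and $T>\ell$, the *auxiliary game* $G_T$ uses the induced device and differs from the repeated game in two ways.

1. Let $h$ be a node in period $t\le T$ that is active for $\theta$, and let $\alpha_j(a_j)>0$ in the scheme for $\theta$. If the state is $\theta$ and $j$ plays $a_j$ at $h$, his payoff rises by $\delta^{t-1}$ times the *bonus*
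$$b_j^\theta(a_j)=\psi\big(\bar\sigma_j^\theta(a_j\mid h)/\alpha_j(a_j)\big).$$
All other bonuses are zero.

2. After period $T$ nature chooses the actions. If the true state is regular, nature follows the prescriptions of its scheme, with the conventions $q=0$ and $\bar\sigma_j=\alpha_j$, and uses a fixed action for players without a prescription. In other states it plays a fixed profile.

Lemma 1(c) remains true under these conventions.

**Lemma 2 (Existence).** *For each $T>\ell$, some assessment is sequentially rational in the game $G_T$ that it defines.*

Fix such an assessment, a state $\theta$ and a node $h$. Let $Q_i(a_i)$ be $i$'s expected continuation payoff under $\mathbb P_h^\theta$ given that he plays $a_i$ at $h$, excluding the current bonus. Set $Q_i(a_i)=0$ if $\bar\sigma_i(a_i\mid h)=0$. The next lemma relies on conditional independence.

**Lemma 3 (Imitation).** *Suppose that no bonus is paid at any possible node after $h$, in any state. Then for all $a_i,a_i'$,*
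$$\bar\sigma_i(a_i'\mid h)\,\big[Q_i(a_i)+b_i(a_i)-Q_i(a_i')-b_i(a_i')\big]\le3\,q(h).$$

**Proposition 1.** *For all small $\varepsilon$ and all $T>\ell$, every assessment given by Lemma 2 has the following property. If $h$ is a possible node in a period $t\le T$ that is active for $\theta$, then all bonuses for $\theta$ at $h$ are zero. If $h$ is also a cooperation node, then*
$$\mathbb P^\theta_h(a\ne\zeta)\le K\,q^\theta(h)/\varepsilon. \tag{4}$$

*Proof.* We use backward induction on $t$, for all regular states together. The conclusions hold after period $T$ by construction. Assume that they hold after period $t$, so that Lemma 3 applies in period $t$. Fix $\theta$. All probabilities refer to this state, and $U_j(g)$ denotes $j$'s expected continuation payoff at the public history $g$.

**Step 1: The values of later phases.** Let $g$ be a possible public history in a period after $t$. If $g$ is in a cooperation phase with flow $y$, then (4) gives
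$$\mathbb P(\text{break in this period}\mid g)\le q(g)/\varepsilon^3+Kq(g)/\varepsilon\le2q(g)/\varepsilon^3. \tag{5}$$
By Lemma 1(c), the probability of any break from $g$ on is at most $Cq(g)/\varepsilon^3$. Until the first break, play coincides with uninterrupted cooperation, which is worth $w(y)$. Therefore
$$|U_j(g)-w_j(y)|\le Cq(g)/\varepsilon^3. \tag{6}$$

If $g$ begins a cool-off of kind $k$ and $j\ne k$, take expectations in (2) and apply (6) at the end of the cool-off. Since prices have mean zero,
$$|U_j(g)-w_j(y^k)|\le C\rho^Mq(g)/\varepsilon^3\le\varepsilon q(g). \tag{7}$$

We also need a lower bound for cooperation that remains useful when $q(g)$ is of order $\varepsilon^3$. Follow play from a cooperation history $g$ for $\ell$ periods or until the first break. There are three cases.

- The break occurs at an active node. By (4) this has probability at most $2K\ell\varepsilon^2$.
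- The break occurs at an inactive node. A cool-off of kind 0 begins at some $g'$, and by (7) and (3) it is worth at least $w_i(y^i)-\varepsilon q(g')$ to player $i$. Doubt is a supermartingale, so the expected error is at most $\varepsilon q(g)$.
- There is no break. By (6) and (3), the history $g'$ reached after $\ell$ periods is worth at least $w_i(y^i)-Cq(g')/\varepsilon^3$. The expected error is at most $C\rho^\ell q(g)/\varepsilon^3\le\varepsilon q(g)$.

Stage payoffs are nonnegative and $\delta^\ell\ge1-\varepsilon\ell$. Hence
$$U_i(g)\ge w_i(y^i)-C\varepsilon\ell-2\varepsilon q(g). \tag{8}$$

**Step 2: Prescriptions are nearly followed.** Let $h$ be a possible active node in period $t$, and write $q=q(h)$. Let $\underline\alpha$ be the least positive probability in any prescription, and put $c=\underline\alpha/(2K)$.

Suppose that $b_j(a_j)>0$. Then $\bar\sigma_j(a_j)<(1-\varepsilon/2)\alpha_j(a_j)$, so some action $a_j'$ satisfies
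$$\bar\sigma_j(a_j')-\alpha_j(a_j')\ge c\varepsilon, \tag{9}$$
and this action carries no bonus. If $b_j(a_j)=2$, Lemma 3 gives $c\varepsilon\le3q\le6\varepsilon^3$, which is false. So no bonus equals 2, and every player with a prescription satisfies
$$\bar\sigma_j\ge(1-\varepsilon)\alpha_j. \tag{10}$$
By the induction hypothesis, (10) also holds at all later possible active nodes.

**Step 3: Cooperation nodes.** Let $h$ be a cooperation node and fix a player $i$. By (10) and Lemma 1(a), the others play $\zeta_{-i}$ with probability at least $1-n\varepsilon$, independently of $i$'s action. Given $a=\zeta$, the expected doubt in the next period is at most $2q$. So (8) gives
$$Q_i(\zeta_i)\ge w_i(y^i)-O(\varepsilon\ell).$$

Suppose that some $a_i'\ne\zeta_i$ has $\bar\sigma_i(a_i')>q/\varepsilon$. Condition on the profile $(a_i',\zeta_{-i})$, which starts a cool-off of kind $i$. Its probability exceeds $q/(2\varepsilon)$, so by Lemma 1(c) the expected doubt at the start of the cool-off is at most 1. This has three consequences.

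- The $\tau$-th node of the cool-off is inactive with probability at most $\rho^\tau/\varepsilon^7$. So the expected number of inactive nodes is at most $\ell+1$.
- At each active node, (10) and the independence of actions bound $i$'s expected stage payoff by $m_i+n\varepsilon$.
- The ensuing probation has $y_i=y^i_i$. By (6), its expected value to $i$ is at most $w_i(y^i)+C\rho^M/\varepsilon^3$.

Therefore
$$Q_i(a_i')\le(1-\delta^M)m_i+\delta^Mw_i(y^i)+O(\varepsilon\ell).$$
Since $1-\delta^M\ge\sqrt\varepsilon/2$, (3) yields $Q_i(\zeta_i)-Q_i(a_i')\ge\eta\sqrt\varepsilon/4$. There is no bonus for $a_i'$, so Lemma 3 gives
$$\bar\sigma_i(a_i')\le\frac{12q}{\eta\sqrt\varepsilon}\le\frac q\varepsilon,$$
a contradiction.

Thus $\bar\sigma_i(a_i')\le q/\varepsilon$ for all $i$ and all $a_i'\ne\zeta_i$, which proves (4). In particular $\bar\sigma_i(\zeta_i)\ge1-2K\varepsilon^2>1-\varepsilon/2$, so the bonuses are zero.

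**Step 4: Cool-off nodes.** Let $h=h_\tau$ lie in a cool-off of kind $k\ge1$, so that $q\le2\varepsilon^7$, and let $j\ne k$. Rearranging (2), there is a number $W$, determined by $h$, such that on every continuation path
$$\varepsilon\sum_{\tau'=\tau}^{M-1}\delta^{\tau'-\tau}u_j(a_{\tau'})+\delta^{M-\tau}w_j(y)=W+\varepsilon\sum_{\tau'=\tau}^{M-1}\delta^{\tau'-\tau}\pi_j(h_{\tau'},a_{j\tau'}).$$
Condition on an action $a_j$ with $\bar\sigma_j(a_j)>0$. Later prices have mean zero, and the expected doubt at the end of the cool-off is at most $q/\bar\sigma_j(a_j)$. By (6),
$$|Q_j(a_j)-W-\varepsilon\pi_j(h,a_j)|\le C\varepsilon^4/\bar\sigma_j(a_j).$$

Suppose that $b_j(a_j)>0$, and take $a_j'$ as in (9). Then $\pi_j(h,a_j)-\pi_j(h,a_j')\ge c\varepsilon$ and $\bar\sigma_j(a'_j)\ge c\varepsilon$. Also $\bar\sigma_j(a_j)\ge\underline\alpha/2$, by (10). Hence
$$\bar\sigma_j(a_j')\big[Q_j(a_j)-Q_j(a_j')\big]\ge c^2\varepsilon^3-O(\varepsilon^4).$$
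Lemma 3 bounds the left side by $6\varepsilon^7$, a contradiction. So the bonuses are zero, and the induction is complete. ∎

Letting $T\to\infty$ removes the second modification of the game.

**Proposition 2.** *For all small $\varepsilon$, the repeated game has a sequential equilibrium whose device is induced by its assessment, and which satisfies (4) at every possible active cooperation node of every scheme.*

### 3.4 Efficiency

Say that play *follows* $\gamma^\theta$ in a period if the public lottery draws a profile from $\gamma^\theta$ and that profile is played.

**Theorem 1 (Stability).** *Fix a strictly individually rational target $\gamma^\theta$ for each regular state. There are $C$ and $\bar\delta<1$ such that for every $\delta>\bar\delta$ there is a sequential equilibrium in which, conditional on each regular state $\theta$:*

1. *Almost surely, play follows $\gamma^\theta$ from some period on.*
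2. *With probability at least $\delta$, play follows $\gamma^\theta$ in all periods after $C\log\frac1{1-\delta}$.*
3. *Each player's payoff is within $C(1-\delta)\log\frac1{1-\delta}$ of $u_i(\gamma^\theta,\theta)$.*

*Proof.* Take the equilibrium of Proposition 2 and condition on $\theta$. Inequality (5) holds at every cooperation history that is reached. By Lemma 1(c), the expected total number of breaks is at most
$$\frac2{\varepsilon^3}\sum_{t>\ell}C\rho^{t-1}=O(\varepsilon^5)\le\varepsilon.$$
So there are almost surely finitely many breaks. After the last one, the cool-off ends, a release eventually occurs, and the target phase lasts forever. This proves part 1.

With probability at least $1-\varepsilon$ there is no break at all, which proves part 2. On that event, play after period $\ell$ coincides with a sequence of independent draws from $\gamma^\theta$. The payoff error is therefore at most $\varepsilon\ell+\varepsilon$, which proves part 3. ∎

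**Theorem 2 (Folk Theorem).** *Suppose that for each $\theta$ the set $V^*(\theta)$ either has nonempty interior or is a single point. Then, in the Hausdorff metric,*
$$\lim_{\delta\to1}E(\delta)=\prod_{\theta\in\Theta}V^*(\theta).$$

*Proof.* Take any sequential equilibrium, a state $\theta$ and a player $i$. From period $\ell+1$ on, $i$ could play at each node a best reply to $\bar\sigma^\theta_{-i}$ in the stage game of state $\theta$. By Lemma 1(a), this earns at least $m_i(\theta)$ per period in that state.

Let $p$ be his belief in $\theta$ in period $\ell+1$, and let $X$ be his equilibrium continuation payoff in state $\theta$. Sequential rationality gives $pX+1-p\ge p\,m_i(\theta)$, so $X\ge m_i(\theta)-\min\{1,(1-p)/p\}$. By Lemma 1(b) and (c), his payoff in state $\theta$ is at least
$$\delta^\ell\big(m_i(\theta)-C\rho^\ell\big)\ge m_i(\theta)-O(\varepsilon\ell).$$
Payoffs are feasible, so every limit point of equilibrium payoffs lies in $\prod_\theta V^*(\theta)$.

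Conversely, in a regular state the strictly individually rational vectors are dense in $V^*(\theta)$. Theorem 1 approximates any selection of such vectors. In the remaining states, the first half of the proof forces payoffs to converge to the single point of $V^*(\theta)$. Applying this to finitely many selections that form a fine net gives Hausdorff convergence. ∎

In the investment game of Basu et al. (2018), the high state is regular and $V^*$ is a single point in the low state. Both theorems apply, even when the signals depend on the actions.

## 4 Discussion

### 4.1 Ex-post Equilibria

The failure of the ex-post folk theorem is known from Sugaya and Yamamoto (2020). A short argument shows how large the gap can be.

Take two players, no public signal, and private signals with full support. In an ex-post equilibrium, an action that is prescribed after some signals is optimal in every state. By conditional independence it is then optimal after all signals. So player 1 loses nothing in state $\theta$ by feeding his strategy signals simulated from $\theta'$. Likewise, player 2 loses nothing in $\theta'$ by simulating $\theta$. These two deviations generate the same distribution of actions. Hence the equilibrium payoffs satisfy
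$$v_1(\theta)=u_1(\gamma,\theta),\qquad v_2(\theta')=u_2(\gamma,\theta')$$
for a single $\gamma\in\Delta(A)$.

For example, ignoring the normalization, let the game in $\theta$ be the prisoner's dilemma with payoffs $3,2,1,-2$. Let $u_i(\cdot,\theta')=-u_j(\cdot,\theta)$ for $j\ne i$. Both states are regular, with minmax payoffs $1$ and $-1$. Every ex-post equilibrium has $v_i(\theta)=-v_j(\theta')\le1$, so in state $\theta$ nobody does better than under mutual defection. Theorem 1 sustains permanent cooperation in that state.

### 4.2 Common Learning

Our construction needs fresh evidence during every cool-off. Eventual learning cannot replace this.

Consider an entrant who chooses In or Out, and an incumbent who simultaneously chooses Fight or Accommodate. There are two equally likely states, $H$ and $L$. The entrant's payoff is listed first.

| | Fight ($L$) | Accommodate ($L$) | Fight ($H$) | Accommodate ($H$) |
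|---|---|---|---|---|
| In | $-1,\ 0$ | $1,\ \tfrac12$ | $-1,\ 1$ | $1,\ 0$ |
| Out | $0,\ 1$ | $0,\ 1$ | $0,\ 1$ | $0,\ 0$ |

The incumbent observes the state. At dates $1=t_1<t_2<\cdots$ the entrant privately observes an independent signal that equals the state with probability $2/3$. Both players learn the state. Since their signals are conditionally independent, they also learn it commonly (Cripps et al., 2008).

State $L$ is regular and $V^*(H)$ is a single point. If a signal arrives in every period, Theorem 2 gives equilibria in which the incumbent's payoff in $L$ is close to his minmax payoff $1/2$.

**Proposition 3.** *There are signal dates $(t_k)$ and discount factors $\delta_k\to1$ such that, in every sequential equilibrium at $\delta_k$, the incumbent's payoff in state $L$ is at least $1-2/k$.*

## 5 Conclusion

When conditionally independent evidence arrives steadily, its being private costs patient players nothing. They attain the payoffs of the complete-information folk theorem state by state, and in regular states they eventually play the target exactly. This holds even though a player may be able to mislead his opponent.

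Several cases remain open. The proof uses public randomization, and it needs every action profile to be informative, which excludes learning by experimentation. It also leaves out correlated private signals that satisfy neither our independence assumption nor the condition of Sugaya and Yamamoto (2020).

## Appendix

**Proof of Lemma 1.** First let the profile be completely mixed. Given $\theta$, the probability of a period-$t$ node together with the private signals is a factor that does not involve those signals, times
$$\prod_j\Big[\prod_{\tau\le t}f_j(x_{j\tau}\mid\theta,a_{\tau-1},s_\tau)\prod_{\tau<t}\sigma_j(a_{j\tau}\mid h_\tau,x_{j1},\dots,x_{j\tau})\Big].$$
This proves (a).

For (b), let $d_i=\sum_{\theta'\ne\theta}\sqrt{p_i(\theta')/p_i(\theta)}$. Then $(1-p_i(\theta))/p_i(\theta)\le d_i^2$ and $\min\{1,d_i^2\}\le d_i$.

For (c), note that from one period to the next $i$'s odds $p_i(\theta')/p_i(\theta)$ are multiplied by
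$$\prod_{j\ne i}\frac{\bar\sigma_j^{\theta'}(a_j\mid h)}{\bar\sigma_j^\theta(a_j\mid h)}\ \times\ \frac{F_i(s,x_i\mid\theta',a)}{F_i(s,x_i\mid\theta,a)}.$$
Given $\theta$ and $i$'s signals and action, the others' actions have law $\prod_{j\ne i}\bar\sigma^\theta_j$. By the Cauchy–Schwarz inequality, the square root of the first factor has expectation at most 1. Given the actions, the square root of the second has expectation at most $\rho$, by (1). Summing over $i$ and $\theta'$ gives the contraction. The same computation, started from the prior, bounds the doubt in period 1.

All the sums involved are finite and have nonnegative terms. So (a)–(c) pass to the limit, where terms whose probability vanishes are dropped. ∎

**Proof of Claim 1.** Let $e_i$ be the $i$-th unit vector. Choose $y^\circ$ and $r>0$ so that $y^\circ$ and all the points $y^\circ-re_i$ are interior to $V$. Let $z^i$ minimize the $i$-th coordinate on $V$, so that $z^i_i\le m_i<v_i$. With $z^0=v$ and $e_0=0$, put
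$$y^k=(1-\kappa-\kappa^2)v+\kappa z^k+\kappa^2(y^\circ-re_k).$$
For small $\kappa>0$ each $y^k$ is interior, $m_i<y^i_i<v_i$, and $y^k_i-y^i_i\ge\kappa^2r$ for $k\ne i$. Now take $\eta$ small. ∎

**Proof of Lemma 2.** Fix a small $\xi>0$. Consider the profiles that give every action probability at least $\xi$ in periods up to $T$, and are uniform afterwards. They form a compact convex set of finite dimension.

On this set, the beliefs, $\lambda$, $q$, the induced device and the bonuses are continuous. So is the payoff in $G_T$, at each information set, from taking a given action and then following the profile. By Kakutani's theorem, some profile is a best reply at every information set up to period $T$, subject to the lower bound $\xi$.

Let $\xi\to0$ along a subsequence on which the assessments converge. The device and the bonuses converge to those defined by the limit, and the limit admits no profitable one-shot deviation. In a finite game with consistent beliefs this implies sequential rationality (Hendon, Jacobsen and Sloth, 1996). ∎

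**Proof of Lemma 3.** We first show that, whatever his signals, player $i$ can secure $Q_i(a_i)+b_i(a_i)$ in state $\theta$. If $\bar\sigma_i(a_i\mid h)=0$, he simply plays $a_i$.

Otherwise he draws a fictitious signal history from its law under $\mathbb P^\theta_h$ given $a_i$, and plays $a_i$. He then simulates his later signals from $f_i(\cdot\mid\theta,\cdot,\cdot)$ and applies $\sigma_i$ to the fictitious history. By Lemma 1(a), in state $\theta$ public play then has the law $\mathbb P^\theta_h(\cdot\mid a_i)$, whatever his true signals are.

Now take a private history at which he plays $a_i'$ with positive probability. Let $p$ be his belief in $\theta$. Let $X$ be his payoff in state $\theta$, bonus included, from playing $a_i'$ and then following $\sigma_i$. Payoffs lie in $[0,3]$ in every state, so sequential rationality gives
$$pX+3(1-p)\ge p\,[Q_i(a_i)+b_i(a_i)].$$
Thus $Q_i(a_i)+b_i(a_i)-X\le3\min\{1,(1-p)/p\}$. Integrate over the event that he plays $a_i'$, under $\mathbb P^\theta_h$, and apply Lemma 1(b). ∎

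**Proof of Proposition 2.** Take an assessment from Lemma 2 for each $T$, and pass to a convergent subsequence. The induced devices converge pointwise to the device induced by the limit.

A node that is possible in the limit is possible for all large $T$ in the subsequence. By Proposition 1, no bonus is paid in $G_T$ at that node or at any possible later node. The weight of the periods after $T$ vanishes. By discounting, the payoff from any fixed continuation strategy is continuous in the assessment and the device, and so is the equilibrium payoff. Hence sequential rationality passes to the limit, as does the weak inequality (4). ∎

**Proof of Proposition 3.** Fix $k$, the dates $t_1,\dots,t_k$, and any equilibrium. In state $H$ the incumbent always fights, since only this gives him his maximal payoff. Let $\mathbb P_H$ be the law of play in $H$. Let $\mathbb Q$ be the law of play in $L$ when the incumbent deviates to always fighting.

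Let $\beta_t$ be the probability that his equilibrium strategy in $L$ fights in all periods before $t$, along the given public history. Put
$$\nu_t=\varepsilon\delta^{t-1}\mathbf 1\{\text{In at }t\},\qquad R_t=\sum_{s\ge t}\nu_s.$$
His equilibrium payoff in $L$ is at least $1-\mathbb E_{\mathbb Q}R_1$.

Let $\tau$ be a public stopping time. If the incumbent has always fought before $\tau$, the entrant can stay out from $\tau$ on. So her expected payoff from $\tau$ on, on this event, is nonnegative.

In state $L$, her stage payoff is at most twice the incumbent's shortfall from 1. When he first accommodates, at a node $h_t$, his expected shortfall from then on is at most $\mathbb E_{\mathbb Q}[R_t\mid h_t]$, because he could have kept fighting. Therefore
$$0\le-\mathbb E_HR_\tau-\mathbb E_{\mathbb Q}\sum_{s\ge\tau}\beta_{s+1}\nu_s+2\,\mathbb E_{\mathbb Q}\sum_{t\ge\tau}(\beta_t-\beta_{t+1})R_t .$$
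The last sum equals $\sum_{s\ge\tau}\nu_s(\beta_\tau-\beta_{s+1})$.

Put $\mu=2^{-k}$ and $\xi=\delta^{t_{k+1}-1}$. Before date $t_{k+1}$, the density of $\mathbb P_H$ with respect to $\mathbb Q$ is at least $\mu$. So $\mathbb E_HR_\tau\ge\mu\,\mathbb E_{\mathbb Q}R_\tau-\xi$, and
$$\mathbb E_{\mathbb Q}\sum_{s\ge\tau}\nu_s\,(\mu+3\beta_{s+1}-2\beta_\tau)\le\xi. \tag{11}$$

Let $\tau_j$ be the first $t$ with $\beta_t\le1-j\mu/4$, and let $r_j=\mathbb E_{\mathbb Q}R_{\tau_j}$. Then $\tau_0=1$, and $r_j=0$ for $j>4/\mu$. Apply (11) with $\tau=\tau_j$. For $s\le\tau_{j+1}-2$ we have $\beta_{s+1}\ge\beta_\tau-\mu/4$, so the coefficient of $\nu_s$ is at least $\mu/2$. The other coefficients are at least $-2$. Hence
$$\tfrac\mu2(r_j-r_{j+1}-\varepsilon)\le\xi+2(r_{j+1}+\varepsilon).$$
Backward induction on $j$ gives $r_0\le C_k(\varepsilon+\xi)$, where $C_k\ge1$ depends only on $k$.

Choose $\delta_k$ with $C_k(1-\delta_k)\le1/k$. Then choose $t_{k+1}>t_k$ with $C_k\delta_k^{\,t_{k+1}-1}\le1/k$. The bound does not depend on the later dates, so the choices can be made recursively, and $r_0\le2/k$ at $\delta_k$. ∎
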